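\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tt}{\tilde{T}}
\newcommand{\Et}{\tilde{E}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OF}{\cO_{\cF}}
\newcommand{\OZ}{\cO_{\cF/Z}}
\newcommand{\OT}{\cO_{\cF/\Tt}}
\newcommand{\cEi}{\cE^{-1}}
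\newcommand{\cIi}{\cI^{-1}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\DG}{DG\mbox{-}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Mixed rank 2 blocks of rational $G$-spectra from a single Tate square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be $O(2)\times T$, $Pin(2)\times T$ or the normalizer of the maximal
torus in $U(2)$. We give a short proof of Greenlees's theorem that rational
$G$-spectra over full subgroups are Quillen equivalent to differential graded
objects of his abelian category $\cA(G|\full)$. The method is to take fixed
points only under the central circle $Z$. Relative to $G/Z$ the model has the
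same form as the model for the circle group, and one pullback square defines the
equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{The shape of the argument}

\subsection{Context}
Greenlees has conjectured \cite{AGconj} that rational $G$-spectra, for any compact
Lie group $G$, are modelled by differential graded objects of an explicit abelian
category. In \cite{mixed} he treats the groups
$$O(2)\times T,\qquad Pin(2)\times T,\qquad N_{U(2)}(T^2),$$
where $T$ is the circle group. Each has identity component a 2-torus $\T$ and
component group $W$ of order 2. A closed subgroup is \emph{full} if it maps onto
$W$. The rational $G$-spectra whose geometric isotropy consists of full subgroups
form a direct factor $G\mbox{-\bf spectra}|\full$ of all rational $G$-spectra.
Our purpose is to give a simpler proof of his main result.

\begin{thm}[{Greenlees \cite[Theorem 7.1]{mixed}}]
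\label{thm:main}
For each of the three groups there is a zig-zag of Quillen equivalences
$$G\mbox{-\bf spectra}|\full\;\simeq\;\DG\cA(G|\full).$$
Here $\cA(G|\full)$ is the standard model (Definition \ref{defn:standard}), and
its differential graded objects have the injective model structure.
\end{thm}

\subsection{The shape of the proof}
The space of full subgroups has one cotoral direction, coming from the central
circle $Z$, and one purely topological direction, coming from the dihedral
subgroups of $O(2)$. The proof in \cite{mixed} decomposes in both directions, and
obtains a cube of ring spectra. It passes to cellularized modules over the
punctured cube, coinduces the rings to record Weyl groups, takes fixed points,
converts to differential graded algebras, and proves that the diagram is formal.
Finally it removes the cellularization by a Cellular Skeleton Theorem, using
explicit injective resolutions.

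We do not decompose in the topological direction at all. Full $G/Z$-spectra are
already the derived category of a very simple abelian category, and we use this
in place of rational vector spaces as the ground category. There are three
gains.
\begin{itemize}
\item The Weyl groups are carried by the ground category, so there is no
coinduction and no case analysis.
\item There is no diagram to prove formal. We only need formality of polynomial
rings on one generator, and this holds because they are free.
\item We can write down a functor from the algebraic model to $G$-spectra and test
it on generators. No cellularization occurs, and a short observation about fibrant
objects (Lemma \ref{lem:adjoint}) replaces both the Cellular Skeleton Theorem and
the calculation of injective dimension.
\end{itemize}

\subsection{Associated work}
The theorem and the category $\cA(G|\full)$ are from \cite{mixed}, which builds on
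the classification of subgroups in \cite{subgroups} and the method of
Greenlees--Shipley \cite{torus}. The theorem is an input to the models for $U(2)$,
$SU(3)$ and $Sp(2)$ \cite{u2q,su3q,sp2q}, and we are not aware of another proof.
We use no result of these papers.

Many of our ingredients are relative versions of familiar ones. For the circle
group, the description of the model by triples, the algebraic spheres and the use
of the Tate square are due to Greenlees \cite{s1q}. Quillen equivalences in that
case were given by Shipley \cite{Shipley} and by
Barnes--Greenlees--K\c{e}dziorek--Shipley \cite{BGKS}; the latter paper also has
the counterpart of our adjunction $(j,U)$. The ground category is the dihedral
model of Greenlees \cite{o2q} and Barnes \cite{BarnesO2} (see \cite{gqwf} for a
generalization). We reprove their result, by the Morita theory of \cite{SS},
because we need it with products. Lemma \ref{lem:glue} is an elementary form of
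Beauville--Laszlo gluing \cite{BL}, and a special case is the comparison of Type 0
models in \cite{gq1}. The contribution here is the passage to the base $G/Z$ and
the direct comparison that it allows.

\subsection{Contents}
Section \ref{sec:model} recalls the standard model and rewrites it over the new
base. Section \ref{sec:strategy} outlines the strategy and lists the standard
facts we quote. Section \ref{sec:base} identifies the base, Section \ref{sec:ring}
constructs the one ring spectrum we need, and Section \ref{sec:gens} finds
generators for the algebraic category. Section \ref{sec:proof} defines the
comparison functor and proves the theorem.

\section{The abelian model over the dihedral base}
\label{sec:model}

\subsection{The groups}
The two eigenspaces of $W$ on the Lie algebra of $\T$ give a central circle $Z$ and
a normal circle $\Tt$ on which $W$ acts by inversion, with $Z\Tt=\T$. In all three
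cases $G/\Tt\cong T\times C_2$, and $\Gb:=G/Z$ is $O(2)$ or $Pin(2)$. Nothing else
about $G$ will be used. Subgroups are always closed.

\subsection{The subgroups}
The identity component of a full subgroup is $W$-invariant, so it is $\T$, $Z$,
$\Tt$ or $1$. The first case gives only $G$.

Up to conjugacy, the proper full subgroups of $\Gb$ are the dihedral or quaternion
groups $\Hb_n$ for $n\geq 1$. They converge to $\Gb$, and each has Weyl group of
order 2, which we identify with $W$. Let $H_n\subseteq G$ be the inverse image of
$\Hb_n$.

Let $\cL$ be the countable set of full subgroups with identity component $\Tt$. If
$L\in\cL$ then $LZ=G$, so $L$ is normal and $G/L$ is a circle.

Finally, let $\cF$ be the set of finite subgroups $F$ such that $FZ=H_n$ for some
$n$. We say that $F$ lies in \emph{column} $n$ and in \emph{row} $F\Tt\in\cL$. Since
$Z$ is central, $F$ is normal in $H_n$ with quotient a circle. Hence
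$W=N_G(H_n)/H_n$ acts on each column by conjugation, preserving rows.

\begin{lemma}
\label{lem:subgroups}
(i) The conjugacy classes of finite full subgroups are the $W$-orbits in $\cF$,
and the stabilizer of $F$ is the component group $\pi_0W_G(F)$ of its Weyl group.

(ii) Each row meets each column in a finite non-empty set.
\end{lemma}

\begin{proof}
(i) If $F$ is finite and full, $FZ$ is conjugate to exactly one $H_n$. An element
conjugating one member of column $n$ to another normalizes $H_n$. In particular
$H_n\subseteq N_G(F)\subseteq N_G(H_n)$, and $H_n/F$ is the identity component of
$W_G(F)$.

(ii) Every member of row $L$ and column $n$ lies in the finite group $L\cap H_n$.
This group is itself a member, because $LZ=G=H_n\Tt$.
\end{proof}

\subsection{Rings and Euler classes}
With $c$ of degree $-2$, the graded rings of the model are $\Q$ and
$$\OZ=\prod_{n\geq 1}\Q,\qquad \OT=\prod_{L\in\cL}\Q[c],\qquad
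\OF=\prod_{F\in\cF}\Q[c].$$
The group $W$ permutes the factors of $\OF$ and acts trivially on the other rings.
Inflation maps $\OZ$ and $\OT$ into $\OF$ as the functions which are constant on
columns and on rows respectively. (We take the generator $c$ of $H^*(B(FZ/F))$ to
be the pullback of the generator of $H^*(B(G/F\Tt))$.) Write $e_n\in\OZ$ and
$\eps_L\in\OT$ for the primitive idempotents, and $e_{>m}=1-e_1-\cdots-e_m$.

Let $\cI\subseteq\OZ$ be the set of idempotents with cofinite support. Let $\cE$ be
the set of Euler classes $c^v=(c^{v(L)})_L$, where $v\colon\cL\to\Z_{\geq 0}$ has
finite support. As usual, inverting $c^v$ on a module $M$ means inverting $c$ on the
summands $\eps_LM$ with $v(L)>0$. Both sets act on $\OF$-modules by inflation.

\subsection{The standard model}

\begin{defn}
\label{defn:standard}
An object of $\cA(G|\full)$ consists of graded modules $N_1,N_Z,N_{\Tt},N_G$ over
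$\OF,\OZ,\OT,\Q$ respectively, with compatible actions of $W$ which are trivial on
$N_{\Tt}$ and $N_G$, together with equivariant isomorphisms of modules
\begin{align}
\cIi N_Z&\cong\cIi\OZ\otimes_{\Q}N_G,&
\cIi N_1&\cong\cIi\OF\otimes_{\OT}N_{\Tt},\label{eq:I}\\
\cEi N_1&\cong\cEi\OF\otimes_{\OZ}N_Z,&
\cEi N_{\Tt}&\cong\cEi\OT\otimes_{\Q}N_G.\label{eq:E}
\end{align}
The two resulting isomorphisms $\cEi\cIi N_1\cong\cEi\cIi\OF\otimes_{\Q}N_G$ are
required to agree. A morphism consists of four equivariant module maps respecting
these isomorphisms.
\end{defn}

\begin{remark}
This is the category of quasicoherent extended modules of \cite[Section 2]{mixed},
with its conventions spelled out.

(a) In the notation there, $N_1=N(\mathsf{V}1)$ and $N_K=\phi^KN$ for $K=Z,\Tt,G$.
The other values of $N$ are localizations of $N_1$. As for tori, the modules
$\phi^KN$ are part of the structure and are themselves extended; this is how they
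enter the cube of \cite[8.1]{mixed}.

(b) In \cite{mixed}, $\OF$ has one factor for each conjugacy class, and the
component group $\pi_0W_G(F)$ acts at that factor. This gives the same modules.
Indeed, write $\cF=\cF^W\amalg\cF'\amalg w\cF'$, where $w$ generates $W$. An
equivariant $\OF$-module amounts to its summand over $\cF^W$, with the action of
$W$, and its summand over $\cF'$, with no action. Now apply Lemma
\ref{lem:subgroups}(i). We always use the actual groups $\pi_0W_G(F)$. Contrary to
a comment in \cite[2.6]{mixed}, these can be trivial for $N_{U(2)}(T^2)$ too, for
instance when $F$ is the group of permutation matrices.

(c) The condition in \cite[2.7]{mixed} that the exponent of an Euler class on $\cF$
vanishes almost everywhere has to be read as `on almost all rows', as it is for the
Euler classes of representations in \cite[4.1]{mixed}. Otherwise inverting $\cI$
would already invert $\cE$, and the objects $f_{\Tt}(M)$ of \cite[8.2]{mixed} would
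not lie in the model.
\end{remark}

\subsection{The model as a circle model}
Let $A\subseteq\OZ$ be the ring of eventually constant sequences. The \emph{stalks}
of an $A$-module $V$ are the vector spaces $V_n=e_nV$ and $V_\infty=\cIi V$. They
are the localizations at the maximal ideals of $A$, so they are exact, commute with
tensor products and together detect isomorphisms. In particular $\otimes_A$ is
exact. From now on $\otimes$ means $\otimes_A$.

\begin{defn}
The \emph{base} $\cS$ is the abelian category of $A[W]$-modules $V$ such that $W$
acts trivially on $V_\infty$. It is symmetric monoidal under $\otimes$, with the
diagonal action.
\end{defn}

The objects $A$ and $P_n=e_nA[W]$ corepresent $V\mapsto V^W$ and $V\mapsto V_n$.
Since $V_\infty=(V^W)_\infty$, they are compact projective generators of $\cS$.

Let $\cO\subseteq\OF$ consist of the elements which agree, outside finitely many
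columns, with an element of $\OT$. By Lemma \ref{lem:subgroups}(ii),
$$\cO_n=(\OF)_n,\qquad \cO_\infty=\OT,\qquad \eps_L\cO=B_L[c],$$
where $B_L$ is the ring of rational functions on row $L$ that are constant outside a
finite set. Thus $\cO$ is a graded commutative algebra in $\cS$. Put $t=\cEi\cO$.
For finitely supported $v\colon\cL\to\Z$, let $\cO(v)=c^{-v}\cO\subseteq t$. This is
an invertible $\cO$-module, and a finite sum of shifts of summands of $\cO$. We have
$$t=\bigcup_v\cO(v),\qquad t/\cO=\bigoplus_LB_L[c,c^{-1}]/B_L[c].$$
In particular $t$ is flat over $\cO$.

\begin{defn}
Let $\cA$ be the category of triples $X=(N,V,\beta)$, where $N$ is a graded
$\cO$-module in $\cS$, $V$ is a graded object of $\cS$, and
$\beta\colon N\to t\otimes V$ is an $\cO$-module map inducing an isomorphism
$t\otimes_{\cO}N\cong t\otimes V$. We usually omit $\beta$ from the notation.
\end{defn}

\begin{lemma}
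\label{lem:glue}
The categories $\cA$ and $\cA(G|\full)$ are equivalent.
\end{lemma}

\begin{proof}
Let $\Lambda\to\Lambda'$ be a map of graded commutative $A$-algebras with
$W$-action, which is an isomorphism on the stalks at all $n<\infty$. We claim that
$M\mapsto(\Lambda'\otimes_\Lambda M,M_\infty)$ is an equivalence from equivariant
$\Lambda$-modules to the category of pairs $(M',M'')$ of equivariant modules over
$\Lambda'$ and $\Lambda_\infty$ equipped with an isomorphism
$M'_\infty\cong\Lambda'_\infty\otimes_{\Lambda_\infty}M''$. The right adjoint takes a
pair to the pullback of $M'\to M'_\infty\leftarrow M''$. This pullback has stalk
$M'_n$ at $n$ and $M''$ at $\infty$, so the unit and counit are isomorphisms on all
stalks. This proves the claim.

Applied to $A\to\OZ$, the claim says that $(N_Z,N_G)$ with the first isomorphism of
\eqref{eq:I} is a graded object $V$ of $\cS$. Applied to $\cO\to\OF$, it says that
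$(N_1,N_{\Tt})$ with the second is an $\cO$-module $N$ in $\cS$. Applied to
$t\to\cEi\OF$, it says that a compatible pair of isomorphisms \eqref{eq:E} is an
isomorphism of $t$-modules $t\otimes_{\cO}N\cong t\otimes V$.
\end{proof}

From now on we work with $\cA$. An object of $\DG\cA$ is a triple in which $N$ is a
differential graded $\cO$-module, $V$ is a complex and $\beta$ is a chain map.

\section{General strategy and standard facts}
\label{sec:strategy}

\subsection{Strategy}
All spectra are rational. Let $\cC$ and $\cB$ be the symmetric monoidal stable
$\infty$-categories of full $G$-spectra and full $\Gb$-spectra. They are the factors
cut out by an idempotent inflated from the Burnside ring of $W$. We write $S$ for
the unit of either, and $D$ for the functional dual. Commutative algebras and their
modules are understood as in \cite{HA}, so no norms are involved.

We will identify $\cB$ with the derived $\infty$-category $\bD(\cS)$, and construct a
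commutative algebra $R$ in $\cC$ with a map $\cO\to R^Z$. The comparison functor is
then
$$(N,V)\longmapsto\lim\big(R\otimes_{\cO}N\lra\Et\sm R\otimes_{\cO}(t\otimes V)
\lla\Et\sm V\big),$$
where $\Et$ is localization at the subgroups containing $Z$. To see that it is an
equivalence, we check that it is compatible with $Z$-fixed points and with twisting
by the modules $\cO(v)$.

\subsection{Standard facts}
\label{subsec:facts}
We use the following from equivariant stable homotopy theory; see
\cite[Chapters II and V]{LMS} and \cite[Chapter V]{MM}.

\smallskip
(F1) The geometric fixed point functors $\Phi^K$ are symmetric monoidal, preserve
colimits, extend the fixed points of spaces, and together detect equivalences.

\smallskip
(F2) Let $J$ be a subgroup of $G$ or $\Gb$ in which all full subgroups have finite
Weyl group. By tom Dieck's splitting theorem, $\pi^J_*S$ is the sum of the groups
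$H_*(BW_J(F);\Q)$ over conjugacy classes of full $F\subseteq J$, so it is
concentrated in degree 0. By his description of the Burnside ring, taking degrees on
geometric fixed points identifies $\pi_0^JS$ with the ring of locally constant
rational functions on the compact Hausdorff space of these conjugacy classes. Finite
subgroups are isolated points of this space.

This applies to all subgroups of $\Gb$, and to all subgroups of any $L\in\cL$,
because full subgroups act by inversion on the identity components of $\Gb$ and $L$.
In particular $\pi_0^{\Gb}S=A$.

\smallskip
(F3) Inflation $i^*\colon\cB\to\cC$ is symmetric monoidal. Its right adjoint $(-)^Z$
preserves colimits and satisfies $\pi_*^{H/Z}(Y^Z)=\pi^H_*Y$ for $H\supseteq Z$, and
$(Y\sm i^*V)^Z\simeq Y^Z\sm V$. Let $E$ be the universal space for the family of
subgroups not containing $Z$, and let $\Et$ be the cofibre of $E_+\sm S\to S$. Then
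$\Et$ is an idempotent commutative algebra, $V\simeq(\Et\sm i^*V)^Z$, and
$(\Et\sm Y)^Z\simeq 0$ only if $\Et\sm Y\simeq0$.

\smallskip
An \emph{$E$-equivalence} or \emph{$\Et$-equivalence} is a map which becomes an
equivalence on smashing with $E_+$ or $\Et$. A map which is both is an equivalence.

\section{The dihedral base}
\label{sec:base}

For $Y\in\cB$ we define a graded object of $\cS$ by
\begin{equation}
\label{eq:upi}
\upi_*Y=\colim_m\Big(e_1\pi_*^{\Hb_1}Y\times\cdots\times e_m\pi_*^{\Hb_m}Y\times
e_{>m}\pi_*^{\Gb}Y\Big).
\end{equation}
The maps in the system are given by restriction, and $W$ acts by conjugation on the
first $m$ factors and trivially on the last. The functor $\upi_*$ is lax symmetric
monoidal.

Since $\otimes$ is exact, the localization from complexes in $\cS$ to $\bD(\cS)$ is a
symmetric monoidal functor \cite[4.1.7.4]{HA}.

\begin{prop}
\label{prop:base}
There is a symmetric monoidal equivalence $\cB\simeq\bD(\cS)$ under which $\upi_*$,
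with its products, corresponds to homology.
\end{prop}

\begin{proof}
The $\Hb_n$-spectrum $e_nS$ and the $\Gb$-spectrum $\colim_me_{>m}S$ have geometric
isotropy concentrated at the whole group. Hence the stalks of $\upi_*Y$ are
$\pi_*\Phi^{\Hb_n}Y$ and $\pi_*\Phi^{\Gb}Y$. It follows from (F1) that $\upi_*$
detects equivalences and is strong monoidal.

Put $\sigma_n=e_n(\Gb/\Hb_n)_+$. Its only non-zero geometric fixed point spectrum is
$\Phi^{\Hb_n}\sigma_n=W_+$. Therefore $(\sigma_n)_{hW}\simeq e_nS$, so that
$e_n\pi_*^{\Gb}Y=(e_n\pi_*^{\Hb_n}Y)^W$. Checking stalks gives $\upi_*S=A$ and
$\upi_*\sigma_n=P_n$, both in degree 0, and we find
$$[S,Y]_*=(\upi_*Y)^W=\Hom(A,\upi_*Y),\qquad
[\sigma_n,Y]_*=(\upi_*Y)_n=\Hom(P_n,\upi_*Y).$$
Thus $S$ and the $\sigma_n$ are compact generators of $\cB$, and the graded maps
between them are concentrated in degree 0.

Let $\cP\subseteq\cS$ be the category of finitely generated projectives, which is
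closed under $\otimes$. By the displayed formulas, $\upi_*$ restricts to a symmetric
monoidal equivalence from $\{Y\mid\upi_*Y\in\cP\}$, which has discrete mapping spaces,
to $\cP$. So $\cP$ embeds symmetric monoidally in both $\cB$ and $\bD(\cS)$.

The category of additive functors from $\cP^{op}$ to (integral) spectra, with Day
convolution, is the universal presentably symmetric monoidal stable $\infty$-category
receiving an additive symmetric monoidal functor from $\cP$
\cite[4.8.1, 4.8.2]{HA}. It therefore maps to both $\cB$ and $\bD(\cS)$. Each of
these functors takes the representables to compact generators and preserves the
mapping spectra between them, so it is an equivalence. Finally, $\upi_*Y$ and homology
both represent the functor $P\mapsto[P,Y]_*$ on $\cP$, compatibly with products.
\end{proof}

We now identify $\cB$ with $\bD(\cS)$. In particular $\cO$, with zero differential,
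is a commutative algebra in $\cB$.

\section{A formal ring spectrum}
\label{sec:ring}

\subsection{One row at a time}
For $L\in\cL$, let $Q_L=DE(G/L)_+$, where $E(G/L)$ is the free contractible space
for the circle $G/L$. This is a commutative algebra in $\cC$, and the unit $S\to Q_L$
is an $L$-equivalence. If $H\supseteq Z$ then $H$ acts transitively on $G/L$, so for
any $Y$ we have
\begin{equation}
\label{eq:transitive}
\pi_*^H\big(D(G/L_+)\sm Y\big)=\pi_*^{H\cap L}Y.
\end{equation}

\begin{lemma}
\label{lem:gysin}
There is a class $c\in\pi^G_{-2}Q_L$ and a cofibre sequence of $Q_L$-modules
$$\Sigma^{-2}Q_L\stackrel{c}{\lra}Q_L\lra D(G/L_+)\sm Q_L.$$
For $H\supseteq Z$, restriction gives $\pi_0^HQ_L\cong\pi_0^{H\cap L}S$, and
$\pi^H_*Q_L=(\pi_0^HQ_L)[c]$.
\end{lemma}

\begin{proof}
The ring $Q_L$ is an algebra over the inflation of the $G/L$-spectrum representing
rational Borel cohomology. The cofibre sequence comes from the Gysin sequence of that
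theory by extension of scalars.

The space $E(G/L)$ has one cell $G/L\times D^{2k}$ for each $k\geq0$. By
\eqref{eq:transitive} and (F2), $\pi_*^HQ_L$ is therefore concentrated in even degrees
$\leq0$. The cofibre sequence now gives a short exact sequence
$$0\lra\Sigma^{-2}\pi_*^HQ_L\stackrel{c}{\lra}\pi_*^HQ_L\lra\pi_0^{H\cap L}S\lra0,$$
and the result follows.
\end{proof}

Let $\eps_L\in\pi_0^GQ_L=\pi_0^LS$ be the characteristic function of the subgroups
$F\subseteq L$ with $F\Tt=L$. It is locally constant because it is inflated from the
finite group $L/\Tt$. Define commutative algebras
$$R_L=\eps_LQ_L,\qquad R=\prod_{L\in\cL}R_L.$$

\begin{lemma}
\label{lem:isotropy}
Let $F$ be a full subgroup not containing $Z$. Then $\Phi^FR_L\simeq0$ unless
$L=F\Tt$, only finitely many $R_L$ are non-zero as $F$-spectra, and $S\to R$ is an
$F$-equivalence. In particular $S\to R$ is an $E$-equivalence.
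\end{lemma}

\begin{proof}
If $F\not\subseteq L$, then $F$ acts on $E(G/L)$ through the non-trivial finite group
$C=FL/L$. Rationally, $EC_+$ is the summand of the $C$-sphere supported at the trivial
subgroup, and so is its dual. Hence $\Phi^FQ_L\simeq0$. If $F\subseteq L$ then
$\Phi^FQ_L\simeq\Phi^FS$, and $\eps_L$ acts as $1$ if $F\Tt=L$ and as $0$ otherwise.

Applying this to all full subgroups of $F$, we see that $R_L$ is $F$-contractible
unless $L\subseteq F\Tt$, which leaves finitely many $L$. Restriction preserves
products, so $\Phi^FR\simeq\Phi^FR_{F\Tt}\simeq\Phi^FS$. The same holds for each full
subgroup of $F$.
\end{proof}

\subsection{Formality}

\begin{prop}
\label{prop:formal}
There is an equivalence $R_L^Z\simeq\eps_L\cO$ of commutative algebras in $\cB$,
matching the two classes called $c$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:gysin}, $\upi_*(R_L^Z)=\upi_0(R_L^Z)[c]$. We identify $\upi_0$ by
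taking degrees, which is compatible with products, restriction and conjugation.

By (F2), $\pi_0^GR_L=\eps_L\pi_0^LS$ is the ring of locally constant functions on the
compact space of conjugacy classes of subgroups $F$ with $F\Tt=L$. (Conjugacy in $L$
and in $G$ agree, since $LZ=G$.) This space consists of the $W$-orbits in row $L$,
which are isolated, and the one further point $L$. It is therefore their one point
compactification, and $\pi_0^GR_L=B_L^W$.

Similarly, $e_n\pi_0^{H_n}R_L=e_n\eps_L\pi_0^{H_n\cap L}S$ is the ring of functions on
the subgroups $F\subseteq H_n\cap L$ with $FZ=H_n$ and $F\Tt=L$, all of which are
normal. This ring is $e_nB_L$. Substituting in \eqref{eq:upi} gives
$\upi_0(R_L^Z)=B_L$.

Now let $Y$ be any commutative algebra in $\bD(\cS)$ with homology $B_L[c]$. Its
connective cover is a map of commutative algebras $B_L\to Y$. Together with the class
$c\colon\Sigma^{-2}A\to Y$, this gives a map to $Y$ from the free commutative
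$B_L$-algebra on a generator of degree $-2$. Rationally the free algebra has homology
$B_L[c]$, so this map is an equivalence. Apply this to $Y=R_L^Z$ and to $Y=\eps_L\cO$.
\end{proof}

We obtain a map of commutative algebras $\cO\to\prod_L\eps_L\cO\simeq R^Z$, and hence
a map $i^*\cO\to R$.

\subsection{Fixed points detect objects}

\begin{lemma}
\label{lem:detect}
If $Y\in\cC$ has $\Et\sm Y\simeq0$ and $Y^Z\simeq0$, then $Y\simeq0$.
\end{lemma}

\begin{proof}
We have $Y\simeq E_+\sm Y$, so $Y\simeq R\sm Y$ by Lemma \ref{lem:isotropy}. Thus
$Y_L=R_L\sm Y$ is a retract of $Y$, and $Y_L^Z\simeq0$. By the cofibre sequence of
Lemma \ref{lem:gysin}, $(D(G/L_+)\sm Y_L)^Z\simeq0$.

Let $F\subseteq L$ be full, and put $J=FZ\cap L$. By \eqref{eq:transitive},
$\pi^J_*Y_L=0$. The finite group $J/F$ lies in the connected group $FZ/F$, so it acts
trivially on $\pi_*^FY_L$. Transfer to $J$ followed by restriction to $F$ is therefore
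multiplication by $|J/F|$, and hence $\pi_*^FY_L=0$. So $Y_L$ is $L$-contractible.

By Lemma \ref{lem:isotropy}, $\Phi^FY\simeq\Phi^FY_{F\Tt}\simeq0$ for every full $F$ not
containing $Z$. The other geometric fixed points vanish by hypothesis.
\end{proof}

\section{Generators of the algebraic category}
\label{sec:gens}

\subsection{The injective model structure}
Kernels and colimits in $\cA$ are calculated on $N$ and $V$ separately, because
$t\otimes_{\cO}-$ and $t\otimes-$ are exact and preserve colimits. As a pseudo-pullback
of accessible categories along accessible functors, $\cA$ is accessible
\cite[5.1.6]{MP}. So $\cA$ and $\DG\cA$ are Grothendieck abelian categories.

Just as for chain complexes \cite[1.3.5.3]{HA}, $\DG\cA$ has a combinatorial
\emph{injective} model structure, with monomorphisms as cofibrations and homology
isomorphisms as weak equivalences. Indeed, the hypotheses of Smith's theorem
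\cite[A.2.6]{HTT} hold for the usual reasons. Monomorphisms in a Grothendieck category
are generated by a set. Homology commutes with filtered colimits, and homology
isomorphisms are stable under pushout along monomorphisms. A map with the right lifting
property for monomorphisms is surjective with injective kernel, and this kernel is
acyclic since it is a retract of its cone.

Write $\bD(\cA)$ for the underlying $\infty$-category. It is presentable and stable,
its coproducts are direct sums, and its cofibre sequences come from short exact
sequences.

\subsection{Algebraic fixed points}
For a complex $P$ in $\cS$, put $jP=(\cO\otimes P,P)$. The functor $j$ has right adjoint
$U(N,V)=N\times_{t\otimes V}V$. Let $U^h(N,V)\in\bD(\cS)$ be the \emph{homotopy} pullback
of $N\to t\otimes V\leftarrow V$. Both $j$ and $U^h$ preserve homology isomorphisms.

\begin{lemma}
\label{lem:adjoint}
The natural map $P\to U^hjP$ exhibits $U^h$ as right adjoint to
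$j\colon\bD(\cS)\to\bD(\cA)$.
\end{lemma}

\begin{proof}
Since $j$ is exact, it is a left Quillen functor for the injective model structures. It
suffices to show that $UX\simeq U^hX$ for fibrant $X=(N,V,\beta)$, and this holds if
$\beta$ is surjective.

Choose a surjection $C\to N$ from an acyclic complex in $\cS$, such as the desuspended
cone on $N$. Let $N'$ be the pushout of $N\leftarrow\cO\otimes C\to t\otimes C$. Then
$N\to N'$ is injective, and its cokernel $(t/\cO)\otimes C$ is acyclic and annihilated by
$t\otimes_{\cO}-$. Hence $\beta$ extends to $\beta'\colon N'\to t\otimes V$, and
$X\to X'=(N',V,\beta')$ is an acyclic cofibration in $\DG\cA$. The map $\beta'$ is
surjective because $t\otimes C\to t\otimes_{\cO}N$ is. Since $X$ is fibrant it is a
retract of $X'$, so $\beta$ is surjective too.
\end{proof}

\subsection{Algebraic spheres}
The category $\DG\cA$ is symmetric monoidal, with
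$$(N,V)\otimes(N',V')=(N\otimes_{\cO}N',V\otimes V').$$
The objects $S^v=(\cO(v),A)$ satisfy $S^v\otimes S^w=S^{v+w}$, with unit $S^0=jA$. Each
functor $S^v\otimes-$ is an exact autoequivalence, and so induces an autoequivalence of
$\bD(\cA)$. Below, colimits over $v$ are taken along a cofinal increasing sequence.

\begin{lemma}
\label{lem:generate}
The objects $S^v\otimes jP$, for all $v$ and all $P\in\cP$, generate $\bD(\cA)$ as a
localizing subcategory.
\end{lemma}

\begin{proof}
Suppose that $X=(N,V)$ receives no non-zero graded maps from these objects. By Lemma
\ref{lem:adjoint}, $U^h(S^v\otimes X)\simeq0$ for all $v$. Now $U^h$ commutes with filtered
colimits, and $\colim_vS^v\otimes X=(t\otimes V,V)$. Hence $V\simeq U^h(t\otimes V,V)\simeq0$.
It follows that $N\simeq U^hX\simeq0$.
\end{proof}

\section{From the abelian model to $G$-spectra}
\label{sec:proof}

\subsection{The realization functor}
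For an $\cO$-module $M$ in $\cB$, put $\rho M=R\sm_{i^*\cO}i^*M$. This is a colimit
preserving symmetric monoidal functor to $R$-modules in $\cC$, with a natural map
$i^*M\to\rho M$. Since $t$ is a filtered colimit of the modules $\cO(v)$, the
functor $t\otimes_{\cO}-$ agrees with its derived functor.

\begin{lemma}
\label{lem:rho}
Let $(N,V,\beta)\in\DG\cA$, and let $K$ be the cofibre of $\beta$.

(i) The map $\rho(t\otimes V)\to\Et\sm\rho(t\otimes V)$ is an equivalence.

(ii) We have $\Et\sm\rho K\simeq0$, and the natural map $K\to(\rho K)^Z$ is an equivalence.
\end{lemma}

\begin{proof}
(i) We must show that $Y=\rho(t\otimes V)$ is $F$-contractible for each full $F$ not
containing $Z$. By Lemma \ref{lem:isotropy}, as an $F$-spectrum $Y$ is a finite sum of the
summands $\eps_LY$. The class $c$ acts invertibly on each of these, since it is invertible
in $\eps_Lt$. But $c$ restricts to zero, because $\pi^F_{-2}R=\pi_{-2}^FS=0$ by (F2).

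(ii) The module $K$ is the derived tensor product of $t/\cO$ and $N$ over $\cO$. It therefore
lies in the localizing subcategory generated by the modules $(\eps_L\cO/c)\otimes P$ with
$P\in\cP$, and it suffices to check both assertions for these. By Lemma \ref{lem:gysin},
$$\rho\big((\eps_L\cO/c)\otimes P\big)\simeq(R_L/c)\sm i^*P\simeq D(G/L_+)\sm R_L\sm i^*P.$$
This is annihilated by $\Et$, since $(G/L)^Z$ is empty. By (F3) its $Z$-fixed points are
$(R_L^Z/c)\otimes P$, and Proposition \ref{prop:formal} completes the proof.
\end{proof}

\begin{defn}
For $X=(N,V,\beta)\in\DG\cA$, define $\Psi X\in\cC$ by the pullback square
$$\xymatrix{
\Psi X\ar[r]\ar[d]&\Et\sm i^*V\ar[d]\\
\rho N\ar[r]^-{\beta}&\Et\sm\rho(t\otimes V).
}$$
\end{defn}

The three given corners invert homology isomorphisms, take direct sums to coproducts, and
take short exact sequences to cofibre sequences. We therefore obtain a colimit preserving
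functor
$$\Psi\colon\bD(\cA)\lra\cC.$$
The three corners are also lax symmetric monoidal functors on $\DG\cA$, and the two maps
between them are monoidal transformations. So there is a natural pairing
$\Psi X'\sm\Psi X\to\Psi(X'\otimes X)$.

The right hand terms of the square are annihilated by $E_+$, and the bottom map is an
$\Et$-equivalence by Lemma \ref{lem:rho}(ii). Hence
\begin{equation}
\label{eq:pieces}
\Psi X\to\rho N\mbox{ is an $E$-equivalence, and }
\Psi X\to\Et\sm i^*V\mbox{ is an $\Et$-equivalence.}
\end{equation}
Finally, the inflation of the cospan $N\to t\otimes V\leftarrow V$ maps naturally to the cospan
defining $\Psi X$. This gives a natural map $\theta\colon i^*U^hX\to\Psi X$.

\begin{prop}
\label{prop:psi}
The following maps are equivalences:
\begin{enumerate}
\item[(i)] the map $U^hX\to(\Psi X)^Z$ adjoint to $\theta$;
\item[(ii)] the composite $i^*P\to i^*U^hjP\to\Psi jP$;
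\item[(iii)] the pairing $\Psi S^v\sm\Psi X\to\Psi(S^v\otimes X)$.
\end{enumerate}
Moreover $\Psi S^v$ is invertible with inverse $\Psi S^{-v}$, and $\colim_v\Psi S^v\simeq\Et$.
\end{prop}

\begin{proof}
(i) In view of Lemma \ref{lem:rho}(i), this map is obtained by taking pullbacks of the rows of
$$\xymatrix{
N\ar[r]\ar[d]&t\otimes V\ar[d]&V\ar[l]\ar[d]\\
(\rho N)^Z\ar[r]&\rho(t\otimes V)^Z&(\Et\sm i^*V)^Z.\ar[l]
}$$
The right hand vertical is an equivalence by (F3). The left hand square is a pullback, because
the map of its horizontal cofibres is an equivalence by Lemma \ref{lem:rho}(ii).

(ii) By \eqref{eq:pieces} the map is an $\Et$-equivalence, and after smashing with $E_+$ it
agrees with $i^*P\to R\sm i^*P$. This is an $E$-equivalence by Lemma \ref{lem:isotropy}.

(iii) By \eqref{eq:pieces} the map is an $\Et$-equivalence, since $i^*$ is monoidal. After
smashing with $E_+$ it agrees with the composite
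$$\rho\cO(v)\sm\rho N\lra\rho\cO(v)\sm_R\rho N\lra\rho(\cO(v)\otimes_{\cO}N).$$
The first map is an $E$-equivalence because $S\to R$ is. The second is an equivalence because
$\cO(v)$ is a finite sum of shifts of summands of $\cO$.

By (iii) and (ii), $\Psi S^v\sm\Psi S^{-v}\simeq\Psi S^0\simeq S$. Finally,
$\colim_v\Psi S^v\simeq\Psi(t,A)$, which is $\Et$ by Lemma \ref{lem:rho}(i).
\end{proof}

\subsection{The equivalence}

\begin{thm}
\label{thm:infty}
The functor $\Psi\colon\bD(\cA)\to\cC$ is an equivalence.
\end{thm}

\begin{proof}
Consider the objects $X'$ such that $\Psi\colon[X',X]_*\to[\Psi X',\Psi X]_*$ is an isomorphism
for all $X$. They form a localizing subcategory. This subcategory contains each $jP$: by Lemma
\ref{lem:adjoint}, Proposition \ref{prop:psi}(ii) and the naturality of $\theta$, the map in
question is
$$[P,U^hX]_*\lra[P,(\Psi X)^Z]_*,$$
which is an isomorphism by Proposition \ref{prop:psi}(i). The subcategory is closed under
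$S^v\otimes-$, since by Proposition \ref{prop:psi}(iii) the functor $\Psi$ intertwines this
autoequivalence with the autoequivalence $\Psi S^v\sm-$. By Lemma \ref{lem:generate} it is all of
$\bD(\cA)$, so $\Psi$ is fully faithful.

Since $\Psi$ preserves colimits it has a right adjoint, and it remains to show that an object $Y$
with $[\Psi X,Y]_*=0$ for all $X$ is zero. Taking $X=S^{-v}\otimes jP$ for all $P\in\cP$, we find
that $(\Psi S^v\sm Y)^Z\simeq0$ for every $v$. The case $v=0$ gives $Y^Z\simeq0$. The colimit over
$v$ gives $(\Et\sm Y)^Z\simeq0$, so that $\Et\sm Y\simeq0$. By Lemma \ref{lem:detect}, $Y\simeq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The model category $G\mbox{-\bf spectra}|\full$ is the Bousfield localization of orthogonal
$G$-spectra at the retract $S$ of the rational sphere \cite{MM,BarnesSplit}, and its underlying
$\infty$-category is $\cC$. It is simplicial, cofibrantly generated, proper and stable, with the
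orbits as compact generators. By \cite[Theorem 3.3.3]{SS}, any such model category is Quillen
equivalent to the category of modules over a spectral category, which is combinatorial. The
injective model structure on $\DG\cA(G|\full)$ is also combinatorial, and by Lemma \ref{lem:glue}
and Theorem \ref{thm:infty} its underlying $\infty$-category is equivalent to $\cC$.

Every combinatorial model category is Quillen equivalent to a simplicial combinatorial one
\cite{Dugger}. Two of the latter with equivalent underlying $\infty$-categories are joined by a
chain of Quillen equivalences \cite[Remark A.3.7.7]{HTT}. This completes the proof.
\end{proof}

\end{document}
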